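\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tP}{\widetilde{P}}

\begin{document}

\title{A polylogarithmic degree condition\\ for 2-factors with a prescribed number of cycles\\ in hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-36pt}
\begin{abstract}
We prove that for large $n$ and every positive integer $k$, each hamiltonian graph of order $n$ and minimum degree at least $k(\log_2 n)^{40}$ has a 2-factor with exactly $k$ cycles. In place of a hamilton cycle, it suffices to assume a 2-factor with at most $k$ cycles. The best bound previously known, even for $k=2$, was $n^{1-\varepsilon}$ for a small $\varepsilon>0$, due to Espuny D\'{\i}az, Gir\~ao, Granet and Kronenberg. Our bound is best possible up to the logarithmic factor for every $k\ge 2$.
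\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs here are finite and simple, and logarithms are to the base 2. We write $N_G(x)$ for the neighborhood of a vertex $x$ and $\delta(G)$ for the minimum degree of a graph $G$. For $m\ge2$, let $\sigma_2^m(G)$ be the minimum, over the independent sets of size $m$, of the sum of the two largest degrees in the set ($+\infty$ if there is no such set). Put $\sigma_2(G)=\sigma_2^2(G)$.

\medskip
A \textit{2-factor} is a spanning 2-regular subgraph, so a hamilton cycle is a 2-factor with one cycle. How much more must a graph satisfy in order to have a 2-factor with exactly $k$ cycles? For the condition $\sigma_2\ge n$ of Ore \cite{Ore}, nothing more is needed.

\begin{Thm}[Brandt, Chen, Faudree, Gould, Lesniak \cite{BCFGL}]
\label{thm:BCFGL}
Every graph $G$ of order $n\ge4k$ with $\sigma_2(G)\ge n$ has a 2-factor with exactly $k$ cycles.
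\end{Thm}

Yamashita \cite{Yamashita} extended the theorems of Ore and of Chv\'atal and Erd\H{o}s \cite{CE} by showing that $m$-connected graphs of order $n\ge3$ with $\sigma_2^{m+1}\ge n$ are hamiltonian. Chiba carried this over to $k$ cycles, at the cost of dividing the connectivity by $k$.

\begin{Thm}[Chiba \cite{Chiba}]
\label{thm:Chiba}
Every $m$-connected graph $G$ of order $n\ge5k-2$ with $\sigma_2^{\lceil m/k\rceil+1}(G)\ge n$ has a 2-factor with exactly $k$ cycles.
\end{Thm}

Instead of treating the sufficient conditions for hamiltonicity one at a time, one may assume the hamilton cycle itself. Faudree, Gould, Jacobson, Lesniak and Saito \cite{FGJLS} asked which minimum degree forces a hamiltonian graph to have a 2-factor with exactly $k$ cycles. They showed that $5n/12+2$ suffices for $k=2$. Linear bounds below $n/2$ for each fixed $k$ were found by S\'ark\"ozy \cite{Sarkozy} and by DeBiasio, Ferrara and Morris \cite{DFM}. Two sublinear bounds followed.

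\begin{Thm}[Buci\'c, Jahn, Pokrovskiy, Sudakov \cite{BJPS}]
\label{thm:BJPS}
For fixed $k$ and $\varepsilon>0$, every hamiltonian graph $G$ of sufficiently large order $n$ with $\delta(G)\ge\varepsilon n$ has a 2-factor with exactly $k$ cycles.
\end{Thm}

\begin{Thm}[Espuny D\'{\i}az, Gir\~ao, Granet, Kronenberg \cite{EGGK}]
\label{thm:EGGK}
For each $0<c\le1$ there is $\varepsilon>0$ such that the following holds for large $n$ and $k\le n^{1-c}$. If a graph $G$ of order $n$ with $\delta(G)\ge n^{1-\varepsilon}$ has a 2-factor with at most $k$ cycles, then it has one with exactly $k$ cycles.
\end{Thm}

Both proofs use configurations containing 4-cycles, and these need not exist once the degree is below about $\sqrt n$. Our main result brings the degree down to a power of $\log n$.

\begin{thm}
\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $k$ be a positive integer, and let $G$ be a graph of order $n\ge n_0$ with
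\[
\delta(G)\ge k(\log n)^{40}.
\]
If $G$ is hamiltonian, or more generally has a 2-factor with at most $k$ cycles, then $G$ has a 2-factor with exactly $k$ cycles.
\end{thm}

\begin{rem}
\label{rem:main}
\leavevmode
\begin{itemize}
\item For large graphs with $\delta\ge k(\log n)^{40}$, \emph{every} sufficient condition for a hamilton cycle is also sufficient for a 2-factor with exactly $k$ cycles. For example, the division by $k$ in Theorem~\ref{thm:Chiba} is unnecessary for these graphs.
\item Theorem~\ref{thm:EGGK} holds with every $\varepsilon<c$. The example below shows that it fails for $c<\varepsilon\le1$.
\item The minimum degree can be replaced by a degree sum, as in Theorem~\ref{thm:BCFGL} (see Corollary~\ref{cor:Ore}).
\end{itemize}
\end{rem}

For $k\ge2$ and $n>k$, the join of $K_{k-1}$ and a path of order $n-k+1$ is hamiltonian and has minimum degree $k$. It has no $k$ disjoint cycles, because every cycle meets $K_{k-1}$. Hence Theorem~\ref{thm:main} is sharp up to the factor $(\log n)^{40}$. We have not optimized the exponent, and we do not determine the exact order of the threshold. The known bounds are collected in Table~\ref{tab}.

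\begin{table}[h]
\centering
\small
\begin{tabular}{|l|c|c|}
\hline
& number of cycles & minimum degree\\
\hline\hline
Faudree et al.\ \cite{FGJLS} & $k=2$ & $5n/12+2$\\
S\'ark\"ozy \cite{Sarkozy} & $k$ fixed & $(1/2-\varepsilon)n$ for some $\varepsilon>0$\\
DeBiasio et al.\ \cite{DFM} & $k$ fixed & $(2/5+o(1))n$\\
Theorem~\ref{thm:BJPS} & $k$ fixed & $o(n)$\\
Theorem~\ref{thm:EGGK} & $k\le n^{1-c}$ & $n^{1-\varepsilon}$ for some $\varepsilon=\varepsilon(c)>0$\\
\hline
Theorem~\ref{thm:main} & any $k$ & $k(\log n)^{40}$\\
\hline
\end{tabular}
\caption{Degree conditions for $k$ cycles in large hamiltonian graphs}
\label{tab}
\end{table}

The graph in Theorem~\ref{thm:main} may be very irregular and may expand badly. The main step, in Section~\ref{sec:ext}, shows that some 2-factor with at most $k$ cycles can nevertheless be cut into paths whose possible reconnections form a regular weighted expander. We find this expander by counting the matchings that extend to such 2-factors. Section~\ref{sec:digraph} adapts known techniques to partition an expanding digraph into a given number of cycles. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

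\section{The concept of extendable matchings}
\label{sec:ext}

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $J$ for an all-ones matrix. We need Cheeger's inequality and a standard tail bound.

\begin{Thm}[Sinclair, Jerrum \cite{SJ}]
\label{thm:Cheeger}
Let $R$ be a symmetric stochastic matrix. If $\sum_{u\in U,\,v\notin U}R(u,v)\ge\gamma|U|$ for every set $U$ of at most half of the indices, then the second largest eigenvalue of $R$ is at most $1-\gamma^2/2$.
\end{Thm}

\begin{lem}
\label{lem:tail}
Suppose that a random process of bounded length produces numbers $\xi_1,\xi_2,\ldots\in[0,\beta]$, and that $\sum_i\EE[\xi_i\mid\text{past}]\le\mu$ always holds. Then $\Pr(\sum_i\xi_i\ge2\mu)\le e^{-\mu/(3\beta)}$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Since $2^u\le1+u$ on $[0,1]$, we have $\EE[2^{\xi_i/\beta}\mid\text{past}]\le\exp(\EE[\xi_i\mid\text{past}]/\beta)$. Thus $\EE\,2^{\sum\xi_i/\beta}\le e^{\mu/\beta}$, and Markov's inequality gives the bound $(e/4)^{\mu/\beta}\le e^{-\mu/(3\beta)}$.
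\end{proof}

For the remainder of this section, $G$ is a graph of sufficiently large order $n$ and $k$ is a positive integer. A 2-factor of $G$ is \textit{admissible} if it has at most $k$ cycles. We assume that $G$ has an admissible 2-factor, and that $D$ is a number such that
\begin{equation}
\label{eq:degree}
(\log n)^{40}\le D\le n\quad\text{and at most $D/4$ vertices have degree less than $D$.}
\end{equation}
Put
\[
L=\lceil\log n\rceil\qquad\text{and}\qquad K=\frac{D}{2^{29}L^4}.
\]

Let $F$ be a 2-factor. A vertex set $S$ is \textit{$F$-scattered} if any two of its vertices have distance at least 3 in $F$. In this case $F-S$ consists of the cycles of $F$ that miss $S$ and of $|S|$ paths, each with two distinct ends. Let $\partial_FS$ be the set of these $2|S|$ ends. If $F'$ is a 2-factor with $F'-S=F-S$, then each end has exactly one $F'$-neighbor in $S$, and this accounts for all edges of $F'$ at $S$. So $S$ is also $F'$-scattered, and $\partial_{F'}S=\partial_FS$.

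\begin{lem}
\label{lem:scattered}
For every 2-factor $F$ of $G$, there is a nonempty $F$-scattered set $S$ such that $|N_G(x)\cap S|\ge D/450$ for all $x\in\partial_FS$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:scattered}]
Let $B$ be the set of $F$-neighbors of vertices of degree less than $D$, so $|B|\le D/2$. Mark each vertex independently with probability $1/5$. Let $S$ consist of the marked vertices outside $B$ that have no other marked vertex within distance 2 in $F$. Then $S$ is $F$-scattered, and each vertex outside $B$ lies in $S$ with probability at least $\frac15(\frac45)^4>0.08$.

A vertex of degree at least $D$ has at least $D/18$ neighbors outside $B$ whose pairwise distances in $F$ are at least 5. These lie in $S$ independently. By Chernoff's bound, fewer than $D/450$ of them lie in $S$ with probability at most $e^{-D/1800}<1/n$. So for some outcome, every vertex of degree at least $D$ has at least $D/450$ neighbors in $S$; in particular $S\ne\emptyset$. As $S\cap B=\emptyset$, all vertices of $\partial_FS$ have degree at least $D$.
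\end{proof}

Thomassen \cite{Thomassen} used sets of this kind, together with the lollipop argument of Thomason \cite{Thomason}, to find a second hamilton cycle. In \cite{EGGK}, his result is applied repeatedly to bring in new edges while keeping old ones. We also proceed by repetition, but we need a version in which the new edge can be chosen freely at some vertex. Its proof cancels unwanted cycles by reversal in characteristic two, a device familiar from Bj\"orklund's algorithm \cite{Bjorklund}.

\begin{lem}
\label{lem:free}
Let $F$ be an admissible 2-factor, and let $S$ be a nonempty $F$-scattered set. Then there is a vertex $x\in\partial_FS$ such that, for every $t\in N_G(x)\cap S$, some admissible 2-factor $F'$ satisfies $xt\in E(F')$ and $F'-S=F-S$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:free}]
On each cycle of $F$ that meets $S$, choose one path of $F-S$, call it a \textit{root}, and fix a direction for it. Let $\mathcal O$ be the set of all ways to direct the paths of $F-S$ so that the roots have their fixed directions. Each $o\in\mathcal O$ splits $\partial_FS$ into the set $o^-$ of first vertices and the set $o^+$ of last vertices, both of size $|S|$. For a family $w=(w_v)_{v\in\partial_FS}$ of vectors in $\mathbb F_2^S$, define
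\[
z(w)=\sum_{o\in\mathcal O}\det(w_v:v\in o^-)\,\det(w_v:v\in o^+)\in\mathbb F_2.
\]
This function is linear in each $w_v$.

Let $e_t$ $(t\in S)$ be the unit vectors. For a map $\varphi:\partial_FS\to S$, write $z(\varphi)$ for the value of $z$ at $w_v=e_{\varphi(v)}$. Let $F_\varphi$ be obtained from $F-S$ by adding $S$ and the edges $v\varphi(v)$. The term of $o$ in $z(\varphi)$ is 1 exactly when $\varphi$ is bijective on both $o^-$ and $o^+$. This says that $F_\varphi$ is 2-regular and that $o$ extends to an orientation of all its cycles. We obtain two facts.
\begin{itemize}
\item[(i)] If $f$ is the map with $F_f=F$, then $z(f)=1$. Indeed, each cycle of $F$ meeting $S$ has exactly one root, so exactly one $o$ contributes.
\item[(ii)] If $z(\varphi)=1$, then $F_\varphi$ is 2-regular and has no more cycles than $F$. Indeed, if a cycle of $F_\varphi$ met $S$ and contained no root, reversing it would pair off the contributing members of $\mathcal O$.
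\end{itemize}

Consider the families $w$ with $z(w)=1$ in which each $w_v$ is either $e_{f(v)}$, or $e_{f(v)}+e_t$ for some $t\in N_G(v)\cap S$ with $t\ne f(v)$. By (i), there is such a family. Choose one with as many vectors of the second kind as possible. If all vectors were of the second kind, they would lie in the hyperplane of vectors with coordinate sum zero, and every determinant would vanish. Hence $w_x=e_{f(x)}$ for some $x$.

Let $t\in N_G(x)\cap S$. If $t=f(x)$, take $F'=F$. Otherwise, by the choice of $w$, replacing $w_x$ by $e_{f(x)}+e_t$ gives $z=0$. So replacing $w_x$ by $e_t$ gives $z=1$. Expanding the other vectors by linearity, we find a map $\varphi$ with $z(\varphi)=1$, $\varphi(x)=t$ and $v\varphi(v)\in E(G)$ for all $v$. By (ii), we can take $F'=F_\varphi$.
\end{proof}

Let $X$ and $Y$ be disjoint vertex sets of the same size. A perfect matching between $X$ and $Y$ is \textit{extendable} if it lies in an admissible 2-factor whose cycles can be oriented so that each edge of the matching goes from $X$ to $Y$. Let $h(X,Y)$ be the number of these matchings, with $h(\emptyset,\emptyset)=1$. Every subset of an extendable matching is extendable.

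The next lemma is the heart of the paper. Repeated use of Lemma~\ref{lem:free} easily gives many matchings, and the difficulty is to get many on the \emph{same} pair $(X,Y)$. To confine $Y$, we spread our choices evenly, as in on-line load balancing \cite{ANR}. We have no control over $X$, which might even determine the matching, and we overcome this by passing to a sparse random sample.

\begin{lem}
\label{lem:many}
There are nonempty sets $X,Y$ with $h(X,Y)\ge(2K)^{|X|}$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:many}]
Fix an admissible 2-factor $F$ and a set $S$ as in Lemma~\ref{lem:scattered}. Put
\[
b=\Big\lfloor\frac{D}{2^{13}L^2}\Big\rfloor,\qquad a=4Lb,\qquad d=4La.
\]
Then $b\ge4L^2$, $a\ge D/(2^{12}L)$ and $d\le D/512$. For each $x\in\partial_FS$, fix a \textit{list} $\Lambda(x)\subseteq N_G(x)\cap S$ of size $d$.

\medskip\noindent
\textbf{Step 1: a random process.} We maintain an admissible 2-factor $F^*$ with $F^*-S=F-S$, a set $S^*\subseteq S$, a counter $c(t)$ for each $t\in S$, and sets $T_0,\dots,T_{L-1}\subseteq S$. Initially $F^*=F$, $S^*=S$, the counters are zero and the sets $T_j$ are empty. The \textit{level} of $t$ is $\lfloor c(t)/b\rfloor$. As long as every counter is less than $Lb$ and every list has more than $d/2$ vertices in $S^*$, we make the following \textit{move}. All choices other than that of $t$ are made by a fixed rule.
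\begin{itemize}
\item[(a)] Let $x$ be the vertex given by Lemma~\ref{lem:free} for $F^*$ and $S^*$. Then $x\in\partial_FS$. Since $d/2=2aL$, some $2a$ vertices of $\Lambda(x)\cap S^*$ have the same level $j$. We say that the move has level $j$.
\item[(b)] If fewer than $a$ of these $2a$ vertices lie in $T_j$, enlarge $T_j$ to $T_j\cup\Lambda(x)$. Now let $A$ be a set of $a$ of them that lie in $T_j$, and add 1 to the counter of each vertex of $A$.
\item[(c)] Choose $t\in A$ uniformly at random, and record the pair $(x,t)$. Replace $F^*$ by an admissible 2-factor $F'$ with $xt\in E(F')$ and $F'-S^*=F^*-S^*$. Then delete $t$ from $S^*$.
\end{itemize}
A recorded edge $xt$ misses $S^*$ from then on, so it stays in $F^*$. Since $x$ has only one $F^*$-neighbor in $S$, it does not occur again in (a). Hence the recorded pairs form a matching between subsets of $\partial_FS$ and $S$, and this matching lies in the final $F^*$.

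Fix a list $\Lambda$. In each move, $t\in\Lambda$ has conditional probability $|A\cap\Lambda|/a$. The sum of these numbers over all moves is $\sum_{t\in\Lambda}c(t)/a\le dLb/a=d/4$. By Lemma~\ref{lem:tail}, the probability that some list loses $d/2$ vertices is at most $ne^{-d/12}\le1/2$. So with probability at least $1/2$, some counter reaches $Lb$.

Suppose that this happens, and let $U_j=\{t\in S:c(t)\ge jb\}$ at the end. As $|U_0|\le2^L$ and $U_L\ne\emptyset$, there is $j<L$ with $|U_{j+1}|\ge|U_j|/2$. Let $r$ be the number of moves of level $j$. Each vertex of $U_{j+1}$ belonged to $A$ in exactly $b$ of these moves, and hence
\[
ra\ge b|U_{j+1}|\ge b|U_j|/2.
\]
In particular $r\ge1$, which gives $|U_j|\ge2a$ and then $r\ge b$. Each enlargement of $T_j$ adds more than $a$ vertices of $U_j$, so there are at most $|U_j|/a\le2r/b$ enlargements.

There are at most $Ln$ pairs $(j,r)$. We may therefore fix $j$ and $r\ge b$ such that the event
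\begin{center}
$\Omega$: exactly $r$ moves have level $j$, and the final $T_j$ is a union of at most $2r/b$ lists
\end{center}
has probability at least $1/(2Ln)\ge n^{-2}$.

\medskip\noindent
\textbf{Step 2: a sample with large entropy.} Let $(x_i,t_i)$ be the pair recorded in the $i$-th move of level $j$. Put $s=\lfloor r/L\rfloor\ge1$, so that $r\le2sL$. Split $\{1,\dots,sL\}$ into blocks $B_1,\dots,B_s$ of size $L$. Choose $I_u\in B_u$ uniformly, independently of each other and of the process. On $\Omega$, define
\[
\mathbf x=(x_{I_1},\dots,x_{I_s}),\qquad\mathbf t=(t_{I_1},\dots,t_{I_s}),\qquad Z=(\mathbf x,\mathbf t).
\]
Below, $H$ denotes Shannon entropy with respect to the distribution conditioned on $\Omega$. We claim that
\begin{equation}
\label{eq:predict}
\sum_{i=1}^{sL}H(t_i\mid x_i,Z)\ge sL\log a-(2s+2)\log n.
\end{equation}

For each of the at most $n^{2s}$ values $\zeta$ of $Z$, let
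\[
g_{i,\zeta}(x,t)=\Pr(t_i=t\mid \Omega,\ x_i=x,\ Z=\zeta),
\]
taken to be 0 if the condition has probability 0. This is a fixed function with $\sum_tg_{i,\zeta}(x,t)\le1$. In the \emph{unconditioned} process, let $\Pi_\zeta$ be the product of the numbers $a\,g_{i,\zeta}(x_i,t_i)$ over those $i\le sL$ for which an $i$-th move of level $j$ takes place. The level of a move, its vertex $x$ and its set $A$ are determined by the past, and $t$ is uniform on $A$. So each factor has conditional expectation at most 1, and $\EE\,\Pi_\zeta\le1$. It follows that
\[
\EE[\Pi_Z\mid\Omega]\le\frac{\sum_\zeta\EE\,\Pi_\zeta}{\Pr(\Omega)}\le n^{2s+2}.
\]
On the other hand, $\EE[\log\Pi_Z\mid\Omega]=sL\log a-\sum_iH(t_i\mid x_i,Z)$. Jensen's inequality now gives \eqref{eq:predict}.

Let $Z_{-u}$ be $Z$ with the pair $(x_{I_u},t_{I_u})$ omitted. The index $I_u$ is independent of the process and $Z_{-u}$ taken together. By the chain rule, and since conditioning does not increase entropy,
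\begin{align}
H(\mathbf t\mid\mathbf x)
&\ge\sum_{u=1}^sH(t_{I_u}\mid x_{I_u},Z_{-u},I_u)
=\frac1L\sum_{u=1}^s\sum_{i\in B_u}H(t_i\mid x_i,Z_{-u})\notag\\
&\ge\frac1L\sum_{i=1}^{sL}H(t_i\mid x_i,Z)\ge s(\log a-4).
\label{eq:entropy}
\end{align}

\medskip\noindent
\textbf{Step 3: fixing the vertex sets.} Let $\mathcal Y$ be the set of entries of $\mathbf t$, which is an $s$-subset of $T_j$. On $\Omega$, the set $T_j$ takes at most $n^{2r/b}\le2^{4sL^2/b}\le2^s$ values, and $|T_j|\le2rd/b\le64L^3s$. Thus $\mathcal Y$ takes at most $2^s(64eL^3)^s\le(2^9L^3)^s$ values. By \eqref{eq:entropy},
\[
H(\mathbf t\mid\mathbf x,\mathcal Y)\ge H(\mathbf t\mid\mathbf x)-H(\mathcal Y)\ge s\log\frac{a}{2^{13}L^3}\ge s\log(16K).
\]
Consequently, there are disjoint $s$-sets $X_0,Y_0$ with at least $(16K)^s$ perfect matchings between them, each contained in an admissible 2-factor.

For each of these matchings, orient the cycles of such a 2-factor. The matching edges directed from $X_0$ to $Y_0$ form an extendable matching. So do the other matching edges, as we see by reversing all cycles. Hence
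\[
(16K)^s\le\sum_{X\subseteq X_0,\ Y\subseteq Y_0,\ |X|=|Y|}h(X,Y)\,h(X_0\setminus X,Y_0\setminus Y).
\]
If the lemma were false, the right side would be at most $4^s(2K)^s$, a contradiction.
\end{proof}

We now take a smallest pair with many extendable matchings. Measuring ``many'' by a function that slightly favors small pairs forces expansion, in the same way as in the construction of sparse expanders by Koml\'os and Szemer\'edi \cite{KS}.

\begin{lem}
\label{lem:expander}
There are sets $X,Y$ of size $N\ge K$ with $h(X,Y)>0$, and a doubly stochastic matrix $P=(P(x,y))_{x\in X,\,y\in Y}$, such that $P(x,y)=0$ unless $xy\in E(G)$, all entries of $P$ are at most $1/K$, and
\[
\|P-J/N\|\le1-2^{-11}L^{-4}.
\]
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Put $\psi(0)=1$ and $\psi(s)=(Ks^{1/L})^s$ for $1\le s\le n$. Then $\psi(s)\le(2K)^s$. By Lemma~\ref{lem:many}, we can choose nonempty $X,Y$ with $h(X,Y)\ge\psi(|X|)$ and with $N=|X|$ as small as possible. Thus $h(X',Y')\le\psi(|X'|)$ whenever $|X'|<N$.

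Let $M$ be a uniformly random extendable matching between $X$ and $Y$, and let $P(x,y)=\Pr(xy\in M)$. This matrix is doubly stochastic and is supported on edges of $G$. Moreover,
\[
P(x,y)\le\frac{h(X\setminus\{x\},Y\setminus\{y\})}{h(X,Y)}\le\frac{\psi(N-1)}{\psi(N)}\le\frac1K,
\]
and therefore $N\ge K$.

Let $\gamma=1/(32L^2)$, and let $U\subseteq X\cup Y$ with $1\le|U|\le N$. Call an edge \textit{crossing} if exactly one of its ends is in $U$. We claim that the expected number of crossing edges of $M$ is at least $\gamma|U|$. If $|U|\le K/2$, then each vertex of $U$ is matched outside $U$ with probability at least $1/2$, and the claim holds.

Let $|U|>K/2$, and suppose that the claim fails. By Markov's inequality, at least half of the extendable matchings have at most $2\gamma|U|$ crossing edges. The set of these edges can be chosen in at most $(N^2+1)^{2\gamma|U|}\le2^{|U|/(8L)}$ ways. Once it is chosen, the rest of the matching consists of an extendable matching inside $U$ and one outside $U$, both on prescribed vertex sets. Their sizes $s_1,s_2$ satisfy $|U|/4\le s_1\le N/2$ and $s_1+s_2\le N$. So the number of possibilities for the rest is at most
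\[
\psi(s_1)\psi(s_2)\le2^{-s_1/L}(KN^{1/L})^{s_1+s_2}\le2^{-|U|/(4L)}h(X,Y).
\]
Hence $1/2\le2^{-|U|/(8L)}$. This contradicts $|U|>K/2>8L$, and the claim is proved.

Apply Theorem~\ref{thm:Cheeger} to $\left(\begin{smallmatrix}0&P\\P^{T}&0\end{smallmatrix}\right)$, whose eigenvalues are the singular values of $P$ and their negatives. The second singular value of $P$, which equals $\|P-J/N\|$, is then at most $1-\gamma^2/2=1-2^{-11}L^{-4}$.
\end{proof}

\section{Cycle partitions of expanding digraphs}
\label{sec:digraph}

Throughout this section, $\tau$ is a sufficiently large integer, $V$ is a set of size $N$, and $P$ is a doubly stochastic matrix indexed by $V$. We put $\tP=P-J/N$ and assume that
\begin{equation}
\label{eq:matrix}
\max_{u,v}P(u,v)\le\tau^{-7}\qquad\text{and}\qquad\|\tP\|\le1-\frac{\log N}{\tau}.
\end{equation}
In particular, $\tau^7\le N\le2^\tau$. Let $\Gamma$ be the digraph on $V$ with an arc $u\to v$ whenever $P(u,v)>0$.

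Our aim is to partition $\Gamma$ into a given number of directed cycles (Lemma~\ref{lem:partition}). The plan comes from work on hamilton cycles in undirected regular expanders, by Brada\v{c} and Janzer \cite{BJ} and especially by M\"uyesser \cite{Muyesser}. Our switches are directed versions of the comparators of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP}. A chain of them serves as a Hamilton router in the sense of Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP}. Since we need a weighted and directed statement, we give full proofs.

\medskip
For a matrix $R$ and index sets $A,B$, let $R[A,B]$ be the corresponding submatrix and $R(A,B)$ the sum of its entries. For $W\subseteq V$, define
\[
\omega(W)=\max_{v\in V}\max\{P(v,W),P(W,v)\}.
\]
This function is monotone and subadditive, and averaging over $v$ gives $|W|\le\omega(W)N$. Let $R$ be a product of $q\ge1$ matrices, each equal to $P$ or $P^T$. We will use the following facts.
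\begin{itemize}
\item[(P1)] $R$ is doubly stochastic, its entries are at most $\tau^{-7}$, and $R(v,W),R(W,v)\le\omega(W)$ for all $v$ and $W$.
\item[(P2)] If $q\ge\tau$, then all entries of $R$ lie between $1/(2N)$ and $2/N$. Indeed, $R-J/N$ is a product of $q$ copies of $\tP$ and $\tP^T$, so its norm is at most $e^{-\log N}\le1/(2N)$.
\end{itemize}

A \textit{pattern} is a sequence $(R_1,\dots,R_q)$ with $R_i\in\{P,P^T\}$ and $3\tau\le q\le8\tau$. A \textit{request} consists of a pattern, a first vertex $u$ and a last vertex $v$, where $u=v$ is allowed. It is \textit{realized} by a sequence $u=w_0,w_1,\dots,w_q=v$ with $R_i(w_{i-1},w_i)>0$ for all $i$. We call $w_1,\dots,w_{q-1}$ the \textit{inner} vertices.

\begin{lem}
\label{lem:link}
Let $\tau^{-4}\le\theta\le10^{-5}\tau^{-2}$ and $\omega(W)\le\theta$. Consider a family of requests that uses at most two patterns, in which the first vertices are distinct vertices of $W$, and so are the last vertices. Then the requests can be realized so that all inner vertices are distinct and outside $W$, and so that their set $W'$ satisfies $\omega(W\cup W')\le600\tau\theta$.
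\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:link}]
For a single request, put $R_{i,j}=R_{i+1}\cdots R_j$, and choose a realization at random, with probability $\prod_iR_i(w_{i-1},w_i)/R_{0,q}(u,v)$. For $0<i<q$, one of $i$ and $q-i$ is at least $\tau$. So by (P2),
\begin{equation}
\label{eq:bridge}
\Pr(w_i=w)=\frac{R_{0,i}(u,w)R_{i,q}(w,v)}{R_{0,q}(u,v)}\le4\big(R_{0,i}(u,w)+R_{i,q}(w,v)\big).
\end{equation}
For $0<i<j<q$, we have
\[
\Pr(w_i=w_j)\le2N\sum_wR_{0,i}(u,w)R_{i,j}(w,w)R_{j,q}(w,v)\le4\tau^{-7}.
\]
To see the last inequality, note that one of the three factors is at most $2/N$ by (P2). Of the other two, one sums to 1 over $w$, and the remaining one is at most $\tau^{-7}$ by (P1).

Treat the requests in turn. Let $W^*$ consist of $W$ and the inner vertices chosen so far, and stop if $\omega(W^*)>600\tau\theta$. If we have not stopped, then by the above bounds and (P1), the next random realization has a repeated inner vertex or an inner vertex in $W^*$ with probability at most
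\[
32\tau^2\cdot4\tau^{-7}+8\tau\cdot8\cdot600\tau\theta\le1/2.
\]
Choose it conditioned on having neither. This at most doubles the bound \eqref{eq:bridge}.

Fix $z\in V$. Each request increases $P(z,W^*)$ by at most $8\tau^{-6}$. For fixed $i$ and $w$, the right side of \eqref{eq:bridge}, summed over the requests with a given pattern, is at most $8\theta$ by (P1). Since $\sum_wP(z,w)=1$, the conditional expectations of the increases add up to at most $2\cdot2\cdot8\tau\cdot8\theta=256\tau\theta$. The same holds for $P(W^*,z)$. By Lemma~\ref{lem:tail}, the probability that one of these $2N$ quantities grows by $512\tau\theta$ or more is at most $2Ne^{-10\tau^3}<1$. If none does, then all requests are realized as required.
\end{proof}

We will use the matrix Chernoff inequality in the following standard simplified form.

\begin{Thm}[{Tropp \cite[Theorem 2.2]{Tropp}}]
\label{thm:Tropp}
Let $\Sigma$ be the sum of a fixed number of matrices, sampled uniformly without replacement from a finite family of positive semidefinite $m\times m$ matrices of norm at most $\beta$. Let $0<\varepsilon<1$ and $\mu>0$. If $\|\EE\Sigma\|\le\mu$, then $\Pr(\|\Sigma\|\ge(1+\varepsilon)\mu)\le me^{-\varepsilon^2\mu/(3\beta)}$. If $m=1$ and $\EE\Sigma\ge\mu$, then $\Pr(\Sigma\le(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/(3\beta)}$.
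\end{Thm}

Put
\[
r=\Big\lfloor\frac{N}{10^9\tau^3}\Big\rfloor,\qquad\rho=\frac rN,\qquad\eta=\frac1\tau,\qquad\lambda=1-10\eta.
\]
Note that $\|\tP\|\le\lambda$. An $r$-subset $A$ of $V$ is \textit{good} if
\begin{itemize}
\item[(G1)] $P(v,A)$ and $P(A,v)$ lie between $(1-\eta)\rho$ and $(1+\eta)\rho$ for every $v\in V$, and
\item[(G2)] $\|\tP[A,V]\|^2$ and $\|\tP[V,A]\|^2$ are at most $(1+\eta)\rho\lambda^2$.
\end{itemize}

\begin{lem}
\label{lem:matching}
Let $\omega(W)\le\eta/4$, and let $A$ be a uniformly random $r$-subset of $V\setminus W$. Then $A$ is good with probability at least $1-N^{-2}$. If $B\subseteq W$ is a fixed good set, then with probability at least $1-N^{-2}$, the set $A$ is good and $\Gamma$ has perfect matchings directed from $A$ to $B$ and from $B$ to $A$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Each vertex of $V\setminus W$ lies in $A$ with the same probability, which is between $\rho$ and $(1+\eta/3)\rho$. Apply Theorem~\ref{thm:Tropp} with $\varepsilon=\eta/2$ to the following sums over $v\in A$, and to their analogues for $P^T$.
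\begin{itemize}
\item $\sum_vP(z,v)$ for each $z\in V$. The terms are at most $\tau^{-7}$, and the mean is between $(1-\eta/4)\rho$ and $(1+\eta/3)\rho$.
\item $\sum_v\tP[v,V]^T\tP[v,V]$. The terms have norm $\sum_wP(v,w)^2-1/N\le\tau^{-7}$, and the mean has norm at most $(1+\eta/3)\rho\lambda^2$.
\item $\sum_v\tP[v,B]^T\tP[v,B]$, if $B$ is given. By (G1) for $B$, the terms have norm at most $\sum_{w\in B}(P(v,w)^2+N^{-2})\le3\rho\tau^{-7}$. By (G2) for $B$, the mean has norm at most $(1+\eta/3)(1+\eta)\rho^2\lambda^2$.
\end{itemize}
In each case $\varepsilon^2\mu/(3\beta)\ge c\tau^2$ for an absolute constant $c>0$. Since $N\le2^\tau$, the total failure probability is at most $N^{-2}$. Outside this event, $A$ is good, and $\tP[A,B]$ and $\tP[B,A]$ have norm at most $(1+\eta)\rho\lambda\le(1-9\eta)\rho$.

By symmetry, it suffices to find a perfect matching from $A$ to $B$. The matrix $Q=P[A,B]/\rho$ has row and column sums in $[1-\eta,1+\eta]$, and $\|Q-J/r\|\le1-9\eta$. If there is no perfect matching, then Hall's theorem gives $I\subseteq A$ and $I_0\subseteq B$ with $Q(I,I_0)=0$ and $|I|+|I_0|=r+1$. Transposing $Q$ if necessary, we may assume that $|I|=\alpha r$ with $0<\alpha\le2/3$. Add one vertex of $I_0$ to $B\setminus I_0$ to get a set $I'$ with $|I'|=|I|$ and $Q(I,I')=Q(I,B)$. The vectors $f=\one_I-\alpha\one_A$ and $g=\one_{I'}-\alpha\one_B$ have coordinate sum zero and squared norm $\alpha(1-\alpha)r$. Thus
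\begin{align*}
f^T(Q-J/r)g&=(1-\alpha)Q(I,B)-\alpha Q(A,I')+\alpha^2Q(A,B)\\
&\ge\alpha r\big((1-\alpha)(1-\eta)-2\alpha\eta\big)\ge(1-5\eta)\|f\|\,\|g\|,
\end{align*}
a contradiction.
\end{proof}

\begin{lem}
\label{lem:partition}
For every integer $k$ with $1\le k\le N/\tau^4$, the set $V$ can be partitioned into exactly $k$ directed cycles of $\Gamma$, each of length at least 3.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Fix $\ell\equiv2\pmod6$ with $3\tau\le\ell<4\tau$. A \textit{switch} consists of distinct vertices $x_1,y_1,\dots,x_\ell,y_\ell$, the arcs $x_i\to y_i$ and $x_i\to y_{i+1}$ (indices modulo $\ell$), and disjoint directed paths from $y_i$ to $x_{i+2}$ $(1\le i\le\ell-2)$ whose inner vertices are new. Its \textit{entrances} are $x_1,x_2$ and its \textit{exits} are $y_{\ell-1},y_\ell$. A switch has two \textit{states}, each of which partitions its vertices into two directed paths, called \textit{tracks}.
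\begin{itemize}
\item In the first state we use the arcs $x_i\to y_i$. One track visits $x_1,x_3,\dots,x_{\ell-1}$ and ends at $y_{\ell-1}$. The other visits $x_2,x_4,\dots,x_\ell$ and ends at $y_\ell$.
\item In the second state we use the arcs $x_i\to y_{i+1}$. One track visits $x_1,x_4,\dots,x_{\ell-1}$ and ends at $y_\ell$. The other visits $x_2,x_5,\dots,x_\ell$, then $x_3,x_6,\dots,x_{\ell-2}$, and ends at $y_{\ell-1}$.
\end{itemize}
So a change of state exchanges the exits reached from the two entrances.

By Lemma~\ref{lem:matching}, we can choose disjoint good sets $A,B,C,C'$ one after another. Their union has $\omega\le8\rho$. Apply Lemma~\ref{lem:link} with $\theta=8\rho$ to requests from $v$ to $v$, for $r-1$ vertices $v\in C$, with the pattern $(P,P^T,\dots,P,P^T)$ of length $2\ell$. This gives the vertices $x_i,y_i$ and the arcs $x_i\to y_i$, $x_i\to y_{i+1}$ of $r-1$ future switches $S_1,\dots,S_{r-1}$.

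Apply Lemma~\ref{lem:link} again, to the set of all vertices chosen so far and with $\theta=4800\tau\rho\le10^{-5}\tau^{-2}$, to find the following directed paths and cycles:
\begin{itemize}
\item[(a)] the paths from $y_i$ to $x_{i+2}$ that complete the switches;
\item[(b)] for $1\le j\le r-2$, a path from an exit of $S_j$ to an entrance of $S_{j+1}$;
\item[(c)] paths from the $r$ vertices of $A$ to the $r$ remaining entrances, and from the $r$ remaining exits to the $r$ vertices of $B$;
\item[(d)] $k-1$ cycles, each through its own vertex of $C'$ (note that $k\le r$).
\end{itemize}
All of these have length $\ell$, except that between 0 and $r-1$ of the paths starting in $A$ have length $\ell+1$. We fix the number of longer paths so that $r$ divides $N-|W|$, where $W$ is the set of vertices in the switches and in (b)--(d). The unused vertices of $C\cup C'$ are not included in $W$. We have $\omega(W)\le600\tau\cdot4800\tau\rho\le\eta/100$.

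Partition $V\setminus W$ uniformly at random into $r$-sets $V_1,\dots,V_q$, and put $V_0=B$. If we condition on a good value of $V_i$, where $0\le i<q$, then $V_{i+1}$ is a uniformly random $r$-subset of $V\setminus(W\cup V_i)$, and $\omega(W\cup V_i)\le\eta/4$. Apply Lemma~\ref{lem:matching} to each such pair, and also to $V_q$ and $A$. With probability at least $1-(q+1)N^{-2}>0$, there are perfect matchings from $V_i$ to $V_{i+1}$ for all $0\le i<q$, and from $V_q$ to $A$. These form $r$ disjoint directed paths from $B$ to $A$ whose inner vertices partition $V\setminus W$.

For any choice of states, these paths, the paths in (b) and (c), and the tracks together form disjoint directed cycles. These cycles cover exactly the vertices outside (d), and each contains a track. Choose the states so that the number of cycles is as small as possible. If the two tracks of a switch were on different cycles, changing its state would merge those two cycles. So each switch lies on a single cycle, and by (b), this cycle is the same for all switches. Hence there is only one cycle. Together with (d), it gives the required partition.
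\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:degree} holds with $D=k(\log n)^{40}$. Let $L$ and $K$ be as in Section~\ref{sec:ext}, and take $X$, $Y$, $N$ and $P$ from Lemma~\ref{lem:expander}. Since $h(X,Y)>0$, there is a 2-factor with at most $k$ cycles, oriented so that it contains a perfect matching $M$ directed from $X$ to $Y$. Deleting the edges of $M$ leaves $k'$ cycles for some $0\le k'\le k-1$, together with $N$ directed paths $Q_1,\dots,Q_N$. Each $Q_i$ runs from a vertex $y_i\in Y$ to a vertex $x_i\in X$.

Regard $P$ as a matrix indexed by $V=\{1,\dots,N\}$, with $(i,j)$-entry $P(x_i,y_j)$. The order of the rows and columns does not affect $\|P-J/N\|$. Put $\tau=2^{11}L^5$. For large $n$,
\[
N\ge K=\frac{D}{2^{29}L^4}\ge2^{77}kL^{35}=k\tau^7
\qquad\text{and}\qquad
\|P-J/N\|\le1-\frac L\tau\le1-\frac{\log N}\tau.
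\]
So \eqref{eq:matrix} holds, and $1\le k-k'\le N/\tau^4$. By Lemma~\ref{lem:partition}, $V$ can be partitioned into exactly $k-k'$ directed cycles of $\Gamma$, each of length at least 3.

For every arc $i\to j$ of these cycles, $x_iy_j$ is an edge of $G$. These edges join $Q_1,\dots,Q_N$ into exactly $k-k'$ disjoint cycles of $G$. Adding the $k'$ untouched cycles, we obtain a 2-factor of $G$ with exactly $k$ cycles.
\end{proof}

\section{Notes on the degree condition}
\label{sec:notes}

The degrees of $G$ entered the argument only through \eqref{eq:degree}, and Section~\ref{sec:proof} needs only that $D\ge k(\log n)^{40}$. The same proof therefore allows some vertices of small degree.

\begin{thm}
\label{thm:few}
Let $k$ be a positive integer, and let $G$ be a graph of order $n\ge n_0$ that has a 2-factor with at most $k$ cycles. Suppose that $k(\log n)^{40}\le D\le n$ and that at most $D/4$ vertices of $G$ have degree less than $D$. Then $G$ has a 2-factor with exactly $k$ cycles.
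\end{thm}

This gives a degree sum version. Once a hamilton cycle is known to exist, the bound $n$ in Theorem~\ref{thm:BCFGL} can be replaced by $6k(\log n)^{40}$.

\begin{cor}
\label{cor:Ore}
Let $k$ be a positive integer, and let $G$ be a non-complete graph of order $n\ge n_0$ with $\sigma_2(G)\ge6k(\log n)^{40}$. If $G$ has a 2-factor with at most $k$ cycles, then it has one with exactly $k$ cycles.
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor:Ore}]
Put $D_0=k(\log n)^{40}$, and let $v$ be a vertex of minimum degree. By Theorem~\ref{thm:main}, we may assume that its degree is less than $D_0$. Since $G$ is not complete, some vertex lies outside $N_G(v)\cup\{v\}$, and every such vertex has degree more than $5D_0$. Hence $5D_0\le n$, and at most $D_0+1\le5D_0/4$ vertices have degree less than $5D_0$. Now apply Theorem~\ref{thm:few} with $D=5D_0$.
\end{proof}

\end{document}
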